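\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\h}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Scattered IFS-attractors]{A short proof of the classification of scattered IFS-attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nowak's theorem that an infinite countable compact metric space is homeomorphic to the attractor of an iterated function system exactly when its height is a successor ordinal. Limit heights are excluded even for weak contractions. Every other countable compact space is realized as a binary subshift, and every binary subshift embeds in the real line as the attractor of two maps with arbitrarily small Lipschitz constants.
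\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An \emph{iterated function system} (IFS) on a metric space is a finite family $\F$ of contractions of that space into itself. A nonempty compact set $X$ is the \emph{attractor} of $\F$ when
$$X=\bigcup_{f\in\F}f(X).$$
Spaces homeomorphic to such attractors are called \emph{topological IFS-attractors}.

The countable ones were classified by Nowak \cite{N}. She proved that a countable compact space of limit Cantor-Bendixson height is never an attractor, even of weak contractions, whereas a space of successor height is homeomorphic to an attractor in the real line. For the space $\omega^{\delta+1}+1$ she showed that two maps with arbitrarily small Lipschitz constants suffice. Her construction starts from a monotone ladder system and builds two families of sets and two families of maps by transfinite recursion. Banakh, Nowak and Strobin \cite{BNS} found another construction, which also covers uncountable zero-dimensional spaces. They represent a space as the boundary of a normed height tree, obtain morphisms of such trees by transfinite induction, and then fit an ultrametric to the morphisms; for limit heights they refer to \cite{N}. The passage from ultrametric attractors to the line is made in \cite{BNS2}. Spaces of finite height were also treated by D'Aniello and Steele \cite{DS}.

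The proof given here rests on one observation. If a closed set $S$ of binary sequences is invariant under deleting the first digit, and $r$ is the usual retraction onto $S$, then $S$ is the attractor of the two maps
$$x\mapsto r(0x)\qquad\text{and}\qquad x\mapsto r(1x).$$
So the contractions need not be adapted to the height at all. It only remains to exhibit one such set in each homeomorphism class, and a single explicit rule does this. No set or map has to be constructed by transfinite recursion. Moreover, two maps suffice whatever the number of points of maximal rank, so the gluing arguments of \cite{N,BNS} are not needed.

The ingredients have earlier sources. The retraction is classical \cite[Proposition 2.8]{K}, and the subsets of the line that we obtain are sub-self-similar in the sense of Falconer \cite{F}. Our rule encodes the standard well-founded tree of decreasing sequences of ordinals. Storing data in the lengths of runs of zeros is a familiar device in symbolic dynamics, where ranks of countable subshifts have been much studied (see \cite{CDTW,ST}), and we claim no novelty for the existence of subshifts of large height. For limit heights we keep Nowak's idea of taking the point of a high derivative that is farthest from the top level. A standard property of derivatives, proved in the next section, removes the case distinctions from her argument.

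The paper \cite{N} also contains examples of particular embeddings in the line that are not attractors. They play no part in the classification and are not discussed here.

\section{Preliminaries}

We write $d$ for a metric, $d(x,D)$ for the distance from a point to a set, and $\Lip(f)$ for the Lipschitz constant of a map $f$. We call $f$ a \emph{contraction} if $\Lip(f)<1$, and a \emph{weak contraction} if $d(f(x),f(y))<d(x,y)$ whenever $x\ne y$. The spaces to be classified are nonempty, and $0$ is not counted as a limit ordinal.

The \emph{Cantor-Bendixson derivatives} of a space $X$ are defined as follows: $X^{(0)}=X$, the set $X^{(\alpha+1)}$ consists of the non-isolated points of $X^{(\alpha)}$, and $X^{(\alpha)}=\bigcap_{\beta<\alpha}X^{(\beta)}$ for limit $\alpha$. They form a decreasing family of closed sets. For closed subsets $A,B$ of a space, an immediate induction gives
\begin{equation}\label{union}
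(A\cup B)^{(\alpha)}=A^{(\alpha)}\cup B^{(\alpha)}.
\end{equation}

Let $X$ be a compact metric space that is countable or, equivalently, scattered. Then $X^{(\beta)}$ is finite and nonempty for exactly one ordinal $\beta$. This ordinal is countable; it is called the \emph{height} of $X$ and denoted by $\h(X)$. As in \cite{N}, we use the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}: \emph{countable compact metric spaces $X$ and $Y$ of the same height $\beta$ are homeomorphic whenever $|X^{(\beta)}|=|Y^{(\beta)}|$.}

The following lemma is a form of a standard fact about continuous surjections of compact spaces.

\begin{lemma}\label{LemDer}
Let $\F$ be a finite family of continuous self-maps of a compact metric space $X$ with $X=\bigcup_{f\in\F}f(X)$. Then for every ordinal $\alpha$
$$X^{(\alpha)}\subset\bigcup_{f\in\F}f(X^{(\alpha)}).$$
\end{lemma}

\begin{proof}
We argue by induction, the case $\alpha=0$ being the hypothesis. A point $y\in X^{(\alpha+1)}$ is the limit of distinct points $y_n\in X^{(\alpha)}$. After passing to a subsequence, $y_n=f(x_n)$ for a single $f\in\F$ and points $x_n\in X^{(\alpha)}$ converging to some $x$. The $x_n$ are distinct, so $x\in X^{(\alpha+1)}$, and $f(x)=y$.

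If $\alpha$ is a limit ordinal and $y\in X^{(\alpha)}$, then the compact set $\bigcup_{f\in\F}f^{-1}(y)$ meets each of the decreasing closed sets $X^{(\beta)}$, $\beta<\alpha$. Hence it meets their intersection $X^{(\alpha)}$.
\end{proof}

\section{Scattered spaces of limit height}

\begin{theorem}\label{ThLimit}
Let $X$ be a countable compact metric space of limit height. Then no finite family $\F$ of weak contractions $X\to X$ satisfies $X=\bigcup_{f\in\F}f(X)$.
\end{theorem}

\begin{proof}
Suppose that $\F$ is such a family. Put $\delta=\h(X)$ and $D=X^{(\delta)}$. Choose $\e>0$ so that distinct points of the finite set $D\cup\bigcup_{f\in\F}f(D)$ are at least $2\e$ apart. Since $\delta$ is a limit ordinal, the infinite compact sets $X^{(\alpha)}$, $\alpha<\delta$, decrease to $D$. So one of them, say $A$, lies in the open set $\{x\colon d(x,D)<\e\}$, and
$$0<t:=\max_{x\in A}d(x,D)<\e.$$
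Take $a\in A$ and $q\in D$ with $d(a,q)=t$. By Lemma~\ref{LemDer}, $a=f(x)$ for some $f\in\F$ and $x\in A$. Take $p\in D$ with $d(x,p)\le t$. Then
$$d(a,f(p))=d(f(x),f(p))<t,$$
by weak contractivity if $x\neq p$, and because $t>0$ if $x=p$. Thus $d(q,f(p))<2t<2\e$, which forces $f(p)=q$. The last display now reads $d(a,q)<t$, a contradiction.
\end{proof}

\section{Scattered spaces of successor height}

\begin{theorem}\label{ThSucc}
Let $X$ be a countable compact metric space whose height is $0$ or a successor ordinal. For every $\e>0$ there are a set $C\subset[0,1]$ homeomorphic to $X$ and contractions $\ph_0,\ph_1\colon\R\to[0,1]$ such that
$$C=\ph_0(C)\cup\ph_1(C)\qquad\text{and}\qquad\Lip(\ph_0),\,\Lip(\ph_1)<\e.$$
\end{theorem}

We work in the compact metrizable space $\Sigma$ of all binary sequences $x=x_1x_2\dots$, with the product topology. Juxtaposition denotes concatenation, and exponents denote repetition of a digit; thus $0^\infty$ is the zero sequence.

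\begin{definition}
A \emph{subshift} is a nonempty closed set $S\subset\Sigma$ such that $x_2x_3\ldots\in S$ whenever $x_1x_2x_3\ldots\in S$.
\end{definition}

The first lemma supplies the maps and the second supplies the space.

\begin{lemma}\label{LemMaps}
The conclusion of Theorem~\ref{ThSucc} holds with any subshift $S$ in place of $X$.
\end{lemma}

\begin{proof}
Given $x\in\Sigma$, write a sequence $r(x)$ from left to right. In position $n$ put $x_n$ if the word so obtained begins some element of $S$, and put $1-x_n$ otherwise. In both cases the word written so far begins an element of $S$. As $S$ is closed, $r(x)\in S$. Also $r(x)=x$ for $x\in S$, and the first $n$ digits of $r(x)$ depend only on the first $n$ digits of $x$.

Define $f_0,f_1\colon S\to S$ by $f_i(x)=r(ix)$. Each element of $S$ has the form $ix$ with $x\in S$, and is then equal to $f_i(x)$. Hence
$$S=f_0(S)\cup f_1(S).$$

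To pass to the line, fix $\lambda$ with $0<3\lambda<\min(1,\e)$ and let $\pi(x)=\sum_{k\ge1}x_k\lambda^k$. We have $\sum_{k>n}\lambda^k\le\frac12\lambda^n$, so if $x$ and $y$ first differ in position $n$, then
$$\tfrac12\lambda^n\le|\pi(x)-\pi(y)|\le\tfrac32\lambda^n.$$
In particular $\pi$ maps $S$ homeomorphically onto a set $C\subset[0,1]$. For such $x,y\in S$ the sequences $f_i(x)$ and $f_i(y)$ share their first $n$ digits, whence
$$|\pi(f_i(x))-\pi(f_i(y))|\le\tfrac32\lambda^{n+1}\le3\lambda\,|\pi(x)-\pi(y)|.$$
So the maps $\ph_i=\pi\circ f_i\circ\pi^{-1}\colon C\to C$ are $3\lambda$-Lipschitz, and their images cover $C$. Extend them continuously to $\R$, affinely on the bounded components of $\R\setminus C$ and by constants on the unbounded ones. The extensions are still $3\lambda$-Lipschitz and take values in $[0,1]$.
\end{proof}

\begin{lemma}\label{LemSpace}
For every countable ordinal $\delta$ there is a countable subshift $K$ with $K^{(\delta+1)}=\{0^\infty\}$.
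\end{lemma}

\begin{proof}
Fix a map $c\colon\{0,1,2,\dots\}\to\{\alpha\colon\alpha\le\delta\}$ that takes every value infinitely often. By a \emph{gap} in a sequence we mean an occurrence of a word $10^n1$ with $n\ge0$, and we call $c(n)$ its \emph{label}. Let $K$ consist of all sequences that obey the following rule:
\begin{quote}
\emph{the labels of the gaps are less than $\delta$ and strictly decrease from left to right.}
\end{quote}
Any violation of the rule is visible in finitely many digits, and deleting the first digit cannot create one. Since $0^\infty\in K$, the set $K$ is a subshift. A strictly decreasing sequence of ordinals is finite, so each element of $K$ contains finitely many ones, and $K$ is countable.

For $x\in K$ put
$$\rho(x)=\begin{cases}
\delta+1&\text{if $x=0^\infty$,}\\
\delta&\text{if $x$ contains exactly one digit $1$,}\\
\text{the label of the last gap of $x$}&\text{otherwise.}
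\end{cases}$$
Write $x=w0^\infty$, where the word $w$ is empty or ends with $1$. The rule has two consequences.
\begin{enumerate}[(A)]
\item The elements of $K$ that begin with $w$ form a neighborhood of $x$, and each of them other than $x$ has a smaller value of $\rho$.
\item If $\alpha<\rho(x)$, then the points $y=w0^n10^\infty$ with $c(n)=\alpha$ belong to $K$, differ from $x$ and converge to $x$. They satisfy $\rho(y)\ge\alpha$, since $\rho(y)=\delta$ if $w$ is empty and $\rho(y)=\alpha$ otherwise.
\end{enumerate}
Let $K_\alpha=\{x\in K\colon\rho(x)\ge\alpha\}$. By (A), a point with $\rho(x)=\alpha$ is isolated in $K_\alpha$. By (B), a point with $\rho(x)>\alpha$ is not. So the derivative of $K_\alpha$ is $K_{\alpha+1}$. Also $K_0=K$, and $K_\alpha=\bigcap_{\beta<\alpha}K_\beta$ for limit $\alpha$. By induction $K^{(\alpha)}=K_\alpha$ for all $\alpha$, and in particular $K^{(\delta+1)}=\{0^\infty\}$.
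\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSucc}]
Let $\beta=\h(X)$ and $m=|X^{(\beta)}|$. There is a countable subshift $K$ with $K^{(\beta)}=\{0^\infty\}$: take $K=\{0^\infty\}$ if $\beta=0$, and use Lemma~\ref{LemSpace} otherwise. Then
$$S=K\cup 1K\cup\dots\cup 1^{m-1}K$$
is again a countable subshift. Each set $1^jK=\{1^jx\colon x\in K\}$ is a closed homeomorphic copy of $K$, so \eqref{union} gives
$$S^{(\beta)}=\{1^j0^\infty\colon 0\le j<m\}.$$
This set has $m$ elements. By the Mazurkiewicz-Sierpi\'nski theorem $S$ is homeomorphic to $X$, and Lemma~\ref{LemMaps} applies.
\end{proof}

Since height is a topological invariant, Theorems~\ref{ThLimit} and \ref{ThSucc} together give the classification.

\begin{corollary}
For a countable compact metric space $X$ the following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ is finite or $\h(X)$ is a successor ordinal;
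\item for every $\e>0$, the space $X$ is homeomorphic to the attractor of two contractions $\R\to[0,1]$ with Lipschitz constants less than $\e$;
\item $X$ is a topological IFS-attractor;
\item for some compatible metric, $X$ is the union of its images under finitely many weak contractions $X\to X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{ThSucc} gives (i)$\Rightarrow$(ii), the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow from the definitions, and Theorem~\ref{ThLimit} gives (iv)$\Rightarrow$(i).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BNS} T.~Banakh, M.~Nowak, F.~Strobin, \emph{Detecting topological and Banach fractals among zero-dimensional spaces}, Topology Appl. 196 (2015), 22--30; arXiv:1503.06396.

\bibitem{BNS2} T.~Banakh, M.~Nowak, F.~Strobin, \emph{Embedding fractals in Banach, Hilbert or Euclidean spaces}, J. Fractal Geom. 7 (2020); arXiv:1806.08075.

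\bibitem{CDTW} D.~Cenzer, A.~Dashti, F.~Toska, S.~Wyman, \emph{Computability of countable subshifts in one dimension}, Theory Comput. Syst. 51 (2012), 352--371.

\bibitem{DS} E.~D'Aniello, T.~H.~Steele, \emph{Attractors for iterated function systems}, J. Fractal Geom. 3 (2016), 95--117.

\bibitem{F} K.~J.~Falconer, \emph{Sub-self-similar sets}, Trans. Amer. Math. Soc. 347 (1995), 3121--3129.

\bibitem{K} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, New York, 1995.

\bibitem{MS} S.~Mazurkiewicz, W.~Sierpi\'nski, \emph{Contribution \`a la topologie des ensembles d\'enombrables}, Fund. Math. 1 (1920), 17--27.

\bibitem{N} M.~Nowak, \emph{Topological classification of scattered IFS-attractors}, Topology Appl. 160 (2013), 1889--1901; arXiv:1204.4797.

\bibitem{ST} V.~Salo, I.~T\"orm\"a, \emph{Constructions with countable subshifts of finite type}, Fund. Inform. 126 (2013); arXiv:1310.0654.

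\end{thebibliography}

\end{document}
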